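\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{enumerate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}_q}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title{Smooth blocking curves of degree $O(\sqrt{q})$ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane curve over $\F_q$ is blocking if each $\F_q$-line passes through one of its rational points. Asgarli, Ghioca and Yip found smooth blocking curves of degree about $p^{3/4}$ over infinitely many prime fields $\F_p$, and predicted that the optimal exponent is near $1/2$. We prove the existence half of this prediction in a stronger form: for every $q\geq 3$ and every $d\geq C\sqrt{q}$, where $C$ is an absolute constant, there is a smooth nontrivially blocking curve of degree $d$ over $\F_q$. In fixed characteristic we go below the square root, and construct geometrically irreducible blocking curves of degree $O(q^{1/3}\log^2 q)$, even when $\F_q$ has no large subfield.
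\end{abstract}

\maketitle

\section{Introduction}\label{sect:intro}

Let $q=p^n$ be a power of a prime $p$, and let $\F_q$ be the field of order $q$. A \emph{blocking set} is a subset of $\bP^2(\F_q)$ that has a point on every $\F_q$-line. It is \emph{nontrivial} if it also misses a point of every $\F_q$-line. Every blocking set has at least $q+1$ points, and nontrivial ones exist exactly when $q\geq 3$. Following Asgarli, Ghioca and Yip \cite{AGY23}, we say that a plane curve $C$ over $\F_q$ is \emph{blocking}, or \emph{nontrivially blocking}, if $C(\F_q)$ has the corresponding property. They raised the following problem.

\begin{question}\label{quest:main}
How small can the degree of a smooth, or geometrically irreducible, nontrivially blocking curve over $\F_q$ be?
\end{question}

Irreducibility is essential here, since unions of $O(\log q)$ curves of a fixed degree can be blocking \cite{AGY25}. For irreducible curves, the degree $d$ satisfies $d\gg q^{1/6}$ in general, and $d\gg q^{1/4}$ when $n\leq 4$ \cite[Theorems 1.2 and 3.3]{AGY23}.

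The size of the known examples depends on the arithmetic of $q$. If $q$ is a square, the Hermitian curve is blocking and has degree $\sqrt{q}+1$. In odd characteristic, any proper subfield $\F_{q'}$ leads to an example of degree $(q-1)/(q'-1)$ \cite[Theorem 4.3]{AGY23}. Over prime fields, the smallest examples in \cite{AGY23} have degree about $p^{3/4}$, and they require $p-1$ to have a divisor close to $p^{1/4}$.

On the basis of a dimension count, Asgarli, Ghioca and Yip predicted that the optimal exponent over $\F_p$ is near $1/2$, and in particular that irreducible examples of degree $O_\varepsilon(p^{1/2+\varepsilon})$ exist. They regarded the smooth case as much harder. Our main result produces smooth examples, with no $\varepsilon$ and no logarithmic factor, over all fields and in all larger degrees.

\begin{thm}\label{thm:smooth}
There is an absolute constant $C_1$ such that, for every prime power $q\geq 3$ and every integer $d\geq C_1\sqrt{q}$, there is a smooth nontrivially blocking curve of degree $d$ over $\F_q$.
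\end{thm}

Thus every finite field of order at least $3$ has a smooth blocking curve whose degree is within a constant factor of the Hermitian one. For large $q$, Theorem~\ref{thm:smooth} contains the existence statements of \cite[Theorems 1.6--1.9]{AGY23}. It also supplies the curves of degree $(q-1)/2$ that were expected there for $q\equiv 1\pmod 4$, again for large $q$.

Let us explain why a dimension count is not enough. Any set of $O(q)$ points lies on a curve of degree $O(\sqrt q)$. However, the classical blocking sets of this size in planes of prime order, such as the projective triangle, have $\gg q$ points on a line, and that line is then a component of the curve. Random sets, as used by Erd\H{o}s, Silverman and Stein \cite{ESS83}, have few collinear points, but they need about $q\log q$ points to be blocking. The main step of our proof is the construction of a blocking set with neither defect.

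\begin{thm}\label{thm:set}
For every $q\geq 13$, there is a blocking set $B\subseteq\bP^2(\F_q)$ with $|B|\leq 81q$ whose points impose linearly independent conditions on plane curves of degree $\lfloor 14000\sqrt{q}\rfloor$.
\end{thm}

Both bounds are optimal up to the constants, which we have not tried to make small. The set $B$ is a random projection of a set of points of small height in a larger projective space.

Our second result shows that $1/2$ is not the right exponent in any fixed characteristic.

\begin{thm}\label{thm:cube-root}
There is an absolute constant $C_2$ with the following property. Let $q=p^n$, let $\ell\geq 2$ be a divisor of $n$, and put
$$
\theta=\frac{\lfloor 2\ell/3\rfloor}{2\ell}\leq\frac13.
$$
Then there is a geometrically irreducible nontrivially blocking curve over $\F_q$ of degree at most $C_2\,p\,q^{\theta}(\log q)^2$.
\end{thm}

One may always take $\ell=n$ when $n\geq 2$, so no large subfield is needed. For example, the degree is $O(q^{1/3}\log^2 q)$ for $q=2^n$ with $n$ prime. If $n$ is divisible by $5$ or by $7$, the exponent improves to $3/10$ or $2/7$, respectively.

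We do not prove a matching lower bound over prime fields, so the other half of the prediction in \cite{AGY23} remains open. Theorem~\ref{thm:smooth} is sharp for curves that move in a pencil through a blocking set (Remark~\ref{rem:sharp}). In general, raising the exponent $1/4$ in the lower bound would require a power saving over the Hasse--Weil bound for plane curves over $\F_p$ (Remark~\ref{rem:lower}).

\subsection*{Structure of the paper} Section~\ref{sect:prelims} collects the tools that we use from algebra and probability. We prove Theorem~\ref{thm:set} in Section~\ref{sect:set}. In Section~\ref{sect:smooth}, we show that most curves through this set are smooth, and deduce Theorem~\ref{thm:smooth}. Section~\ref{sect:cube-root} is devoted to Theorem~\ref{thm:cube-root}.

\section{Preliminaries and Lemmata}\label{sect:prelims}

\subsection{Basic definitions}
We write $S_d$ for the space of forms of degree $d$ in $\F_q[x,y,z]$. A form $F$ is \emph{singular} at $P\in\bP^2(\Fbar)$ if $F,F_x,F_y,F_z$ all vanish at $P$, and it defines a \emph{smooth} curve if there is no such $P$. A \emph{closed point} of degree $e$ is a Galois orbit of size $e$ in $\bP^2(\Fbar)$. All implied constants in the proofs are absolute. We will use that, for $1\leq s\leq t+1$,
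\begin{equation}\label{eq:dim}
\dim S_s\leq 3s^2 \qquad\text{and}\qquad \dim S_t-\dim S_{t-s}\geq s(t+1-s),
\end{equation}
where $S_{-1}=0$.

\subsection{Conditions imposed by a finite set}
For a finite set $X\subset\bP^2(\Fbar)$, let $h_X(t)$ be the number of independent conditions that $X$ imposes on forms of degree $t$ over $\Fbar$. We call $X$ \emph{$t$-independent} if $h_X(t)=|X|$. Equivalently, for each $P\in X$ there is a form $E_P$ of degree $t$ that vanishes on $X\setminus\{P\}$ and not at $P$. This property passes to subsets. If $X$ is Galois-stable, then the space of forms vanishing on $X$ has a basis defined over $\F_q$, so $h_X(t)$ can be computed in $S_t$. The following facts are standard.

\begin{lem}\label{lem:hilbert}
Let $X$ and $Y$ be finite subsets of $\bP^2(\Fbar)$.
\begin{enumerate}[(a)]
\item We have $h_X(t+1)\geq\min\{h_X(t)+1,|X|\}$.
\item If $X$ is $t$-independent and $P\notin X$, then some form of degree $t+1$ vanishes on $X$ and not at $P$. It can be chosen over $\F_q$ if $X$ is Galois-stable.
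\item If $X$ is $t$-independent and $Y$ is $t'$-independent, then $X\cup Y$ is $(t+t'+1)$-independent.
\item If two coprime forms of degrees $s,t\geq 1$ vanish on $X$, then $X$ is $(s+t-2)$-independent.
\item If $X$ is $t$-independent and $D\geq 2t+1$, then being singular at every point of $X$ imposes $3|X|$ independent conditions on forms of degree $D$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an affine chart containing $X$, and let $V_t$ be the space of functions on $X$ given by polynomials of degree at most $t$. If $V_{t+1}=V_t$, then $V_t$ is stable under multiplication by the coordinates, so it contains every function on $X$. This proves (a). Part (b) follows by applying (a) to $X\cup\{P\}$.

For (c), let $P\in X$, and multiply $E_P$ by a form of degree $t'+1$ that vanishes on $Y\setminus\{P\}$ and not at $P$. Points of $Y$ are treated in the same way.

In (d), the two forms generate the ideal of a scheme of length $st$ containing $X$. Its Hilbert series is $(1-T^s)(1-T^t)/(1-T)^3$, in which the coefficient of $T^{s+t-2}$ is $st$. Hence this scheme imposes independent conditions in degree $s+t-2$, and so does $X$.

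For (e), work in the same chart. The products of $E_P^2$ with polynomials of degree at most $1$ have arbitrary value and gradient at $P$, and are singular at the other points of $X$.
\end{proof}

\subsection{The rank of a random specialization}
We will twice meet a determinant that is not identically zero, but whose degree exceeds $q$. It may then vanish at every $\F_q$-point. The next lemma shows that the rank nevertheless cannot drop by much on average.

\begin{lem}\label{lem:corank}
Let $\mathcal M(\xi)$ be a matrix with $R$ rows whose entries are polynomials of degree at most $\delta$ in $\F_q[\xi_1,\dots,\xi_N]$. Suppose that it has rank $R$ at some point of $\Fbar^{N}$. Then the average of $R-\rank \mathcal M(\xi)$ over $\xi\in\F_q^N$ is at most $R\delta/q$.
\end{lem}

\begin{proof}
Let $\Delta$ be an $R\times R$ minor that is not the zero polynomial. Its degree is at most $R\delta$. Suppose that $\mathcal M(\xi)$ has rank $R-c$. After constant row operations, $c$ rows vanish at $\xi$, so $\Delta$ has multiplicity at least $c$ at $\xi$. By the Schwartz--Zippel lemma with multiplicities \cite{DKSS13}, the multiplicities of $\Delta$ at the points of $\F_q^N$ add up to at most $q^{N-1}\deg\Delta$.
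\end{proof}

\subsection{Additive polynomials}
A polynomial is \emph{additive} if it has the form $\sum a_ix^{p^i}$. It is separable when $a_0\neq0$. If $V$ is a finite additive subgroup of $\Fbar$, then $P_V(x)=\prod_{v\in V}(x-v)$ is additive. Also, every $\F_p$-linear map $\F_q\to\F_q$ is given by an additive polynomial over $\F_q$. These facts and the next lemma go back to Ore \cite{Ore33}.

\begin{lem}\label{lem:image}
Every additive subgroup $V\subseteq\F_q$ of index $d$ equals $A(\F_q)$ for some monic separable additive polynomial $A\in\F_q[x]$ of degree $d$.
\end{lem}

\begin{proof}
The group $V'=P_V(\F_q)$ has order $d$. Put $A=P_{V'}$. Then $A\circ P_V$ is monic of degree $q$ and vanishes on $\F_q$, so it equals $x^q-x$. As $x^q-x$ commutes with $P_V$ under composition, we get $P_V\circ A\circ P_V=(x^q-x)\circ P_V$, and thus $P_V\circ A=x^q-x$. Therefore $A(\F_q)\subseteq V$, and both groups have order $q/d$.
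\end{proof}

For $j\geq1$, we say that a polynomial has \emph{type $j$} if it is the sum of an additive polynomial and a polynomial
$$
\sum_{0\leq i\leq i'\leq j}c_{i,i'}\,x^{p^i+p^{i'}}\qquad\text{with } c_{0,j}\neq0.
$$
Suppose that $Q$ has type $j$ and that $A=\sum_{i\leq j'} a_ix^{p^i}$ is monic and separable of degree $p^{j'}$. Then $Q\circ A$ has type $j+j'$, since the coefficient of $x^{1+p^{j+j'}}$ in it is $c_{0,j}a_0$.

\begin{lem}\label{lem:irreducible}
If $L$ is a monic separable additive polynomial and $Q$ has type $j$, then $L(y)-Q(x)$ is irreducible over $\Fbar$.
\end{lem}

\begin{proof}
Let $y_0$ be a root of $L(y)-Q(x)$ over $\Fbar(x)$. The roots are the elements of $y_0+\ker L$, so the Galois group acts on them through a subgroup of $\ker L$. Suppose that the polynomial is reducible. Then this subgroup lies in a subgroup $K$ of index $p$, and $w=P_K(y_0)$ belongs to $\Fbar(x)$. If $\gamma$ generates the group $P_K(\ker L)$ of order $p$, then $L=P_K^p-\gamma^{p-1}P_K$. Hence
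$$
Q=w^p-\gamma^{p-1}w,
$$
and in particular $w$ is a polynomial.

Let $e=1+p^j$, which is prime to $p$. Among the monomials $x^{ep^i}$, exactly one occurs in $Q$, namely $x^e$. So some $x^{ep^i}$ occurs in $w$. Taking $i$ maximal, we see that $x^{ep^{i+1}}$ occurs in $Q$, a contradiction.
\end{proof}

\subsection{Limited independence}
We will use the following inequality of Bellare and Rompel.

\begin{lem}[{\cite[Lemma 2.3]{BR94}}]\label{lem:tail}
Let $k\geq4$ be even. Let $Y$ be a sum of $k$-wise independent random variables with values in $[0,1]$, and let $\mu$ be its mean. Then for every $a>0$,
$$
\Pr(|Y-\mu|\geq a)\leq 8\left(\frac{k\mu+k^2}{a^2}\right)^{k/2}.
$$
\end{lem}

\section{A blocking set imposing independent conditions}\label{sect:set}

In this section we prove Theorem~\ref{thm:set}. The linear blocking sets of Lunardon \cite{Lun99} and of Polito and Polverino \cite{PP98} are projections of a projective space over a subfield. We replace that space by a box, which is also available over a prime field. The box meets every hyperplane by the pigeonhole argument behind Thue's lemma. Our task is to control the curves through its projection.

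\subsection{Points of small height}
Put
$$
m=\lfloor n/2\rfloor,\qquad
H=\begin{cases}1&\text{if $n$ is even,}\\ \lfloor p^{1/4}\rfloor&\text{if $n$ is odd,}\end{cases}
\qquad M=p^mH^2.
$$
Then $H<p$, $M\leq\sqrt q$, and $p^{2m}(H+1)^4>q$. Moreover, $2H^2<p$ whenever $H\geq2$.

Let $W\subseteq\F_p^{m+2}$ consist of the vectors whose last two coordinates are the residues of integers $a,b\in[-H,H]$. Thus $|W|\leq 9M$. We define the \emph{height} of such a vector $u$ by
$$
\hgt(u)=\frac{\max\{|a|,|b|\}}{\gcd(a,b)},
$$
with $\hgt(u)=0$ if $a=b=0$. This is well defined: $a$ and $b$ are unique if $H\geq2$, and every nonzero pair has height $1$ if $H=1$. Now let
$$
Z=\big\{[u:v]\ \big|\ u,v\in W,\ (u,v)\neq(0,0)\big\}\subseteq\bP^{2m+3}(\F_p).
$$
Note that $|Z|\leq81M^2\leq 81q$. When $q=p$, this is the set of points of $\bP^3(\F_p)$ that have integer coordinates of size at most $p^{1/4}$.

\begin{lem}\label{lem:pigeonhole}
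Every linear form in $2m+4$ variables over $\F_q$ vanishes at some point of $Z$.
\end{lem}

\begin{proof}
Let $W_0=\F_p^m\times\{0,1,\dots,H\}^2$. Since $|W_0|^2=p^{2m}(H+1)^4>q$, the form takes the same value at two distinct elements of $W_0\times W_0$. Their difference represents a point of $Z$.
\end{proof}

The map $[u:v]\mapsto[u]$ has large fibers over the vectors $u$ of small height. The key observation is that they disappear if we always project to the factor of larger height.

\begin{lem}\label{lem:fibers}
Let $Z_1$ be the set of points $[u:v]$ with $u,v\in W$, $u\neq0$ and $\hgt(v)\leq\hgt(u)$. The map $Z_1\to\bP^{m+1}(\F_p)$ given by $[u:v]\mapsto[u]$ takes at most $9M$ values, and each of its fibers has at most $72M$ points.
\end{lem}

\begin{proof}
The first assertion follows from $|W|\leq9M$. For the second, fix a nonzero $u_0\in W$ of height $h$. If $h=0$, then every point above $[u_0]$ has the form $[u_0:v]$, where the last two coordinates of $v$ vanish. There are at most $p^m$ such points.

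Suppose that $h\geq1$. We claim that $W$ contains at most $8H/h$ nonzero multiples of $u_0$, all of height $h$. Such a multiple is determined by its last two coordinates, so the claim is clear if $H=1$. If $H\geq 2$, then $2H^2<p$, so two nonzero integer vectors in $[-H,H]^2$ that are proportional modulo $p$ have determinant $0$. They are therefore integer multiples of the same primitive vector, and the claim follows.

There are at most $8i$ primitive integer vectors with $\max\{|a|,|b|\}=i$, and each has at most $H/i$ positive multiples in $[-H,H]^2$. Hence the number of $v\in W$ with $\hgt(v)\leq h$ is at most
$$
p^m\Big(1+\sum_{i=1}^{h}8i\cdot\frac Hi\Big)\leq9p^mHh.
$$
The fiber therefore has at most $(8H/h)\cdot9p^mHh=72M$ points.
\end{proof}

\subsection{Projecting to the plane}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Put $t=81M$ and $Z_2=Z\setminus Z_1$. Every point of $Z_2$ has the form $[u:v]$ with $u,v\in W$, $v\neq0$ and $\hgt(u)\leq\hgt(v)$. So Lemma~\ref{lem:fibers} applies to $Z_2$ with the roles of $u$ and $v$ exchanged.

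Fix a representative vector for each point of $Z$. For a triple $\pi=(\lambda_0,\lambda_1,\lambda_2)$ of linear forms in $2m+4$ variables and for $i=1,2$, consider the matrix
$$
\mathcal M_i(\pi)=\big(\mu(\pi(z))\big)_{z,\mu},
$$
where $z$ runs over $Z_i$ and $\mu$ runs over the monomials of degree $t$ in three variables. Its entries have degree $t$ in the coefficients of $\pi$.

We first show that $\mathcal M_i(\pi)$ has rank $|Z_i|$ for some $\pi$ defined over $\Fbar$. By symmetry, we may assume that $i=1$. Take $\lambda_0$ and $\lambda_1$ to be general linear forms in $u$ alone, and $\lambda_2$ to be a general linear form in $(u,v)$. Then $\lambda_0$ does not vanish on $Z_1$, the function $x=\lambda_1/\lambda_0$ separates the fibers in Lemma~\ref{lem:fibers}, and $y=\lambda_2/\lambda_0$ is injective on $Z_1$. Thus $(x,y)$ embeds $Z_1$ into the affine plane. The image lies on at most $9M$ vertical lines, with at most $72M$ points on each. For a point $(x_0,y_0)$ of the image, form the product
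$$
\prod_{x'}(x-x')\prod_{y'}(y-y'),
$$
where $x'$ runs over the other vertical lines and $y'$ over the other points on the line $x=x_0$. This polynomial has degree at most $t$, and $(x_0,y_0)$ is the only point of the image where it is nonzero. Hence the rank is $|Z_1|$.

Now choose $\pi$ uniformly at random over $\F_q$, and let $c_i=|Z_i|-\rank\mathcal M_i(\pi)$. By Lemma~\ref{lem:corank}, the mean of $c_1+c_2$ is at most $|Z|t/q\leq81t$. So $c_1+c_2\leq162t$ with probability at least $1/2$. The probability that $\pi(z)=0$ for some $z\in Z$ is at most $|Z|/q^3\leq81/q^2<1/2$. We can therefore fix $\pi$ such that $c_1+c_2\leq162t$ and $\pi$ defines a map $Z\to\bP^2(\F_q)$.

Let $B_i=\pi(Z_i)$ and $B=B_1\cup B_2$, so that $|B|\leq81q$. Composing the equation of an $\F_q$-line with $\pi$ and applying Lemma~\ref{lem:pigeonhole}, we see that $B$ is a blocking set. Finally,
$$
h_{B_i}(t)=\rank\mathcal M_i(\pi)=|Z_i|-c_i\geq|B_i|-c_i,
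$$
so $B_i$ is $(t+c_i)$-independent by Lemma~\ref{lem:hilbert}(a). By Lemma~\ref{lem:hilbert}(c), the set $B$ imposes independent conditions in degree
$$
2t+c_1+c_2+1\leq164\cdot81M+1\leq14000\sqrt q,
$$
and hence in all larger degrees.
\end{proof}

\section{Smooth curves passing through a prescribed set}\label{sect:smooth}

We now need a smooth curve through $B$ that is defined over $\F_q$. Since the discriminant has degree $3(d-1)^2>q$, it is not enough to know that it does not vanish identically. Poonen's closed point sieve \cite{Poo04,Poo08} applies when $q$ is fixed and $d\to\infty$. It treats singular points of large degree by adding random $p$-th powers, and its effective form \cite{BDFL10} gives nothing over $\F_p$ when $\sqrt p<d<p$.

We follow the outline of Poonen's sieve, but we sort closed points by the least degree of a curve containing them. Lemma~\ref{lem:corank} takes the place of the $p$-th powers.

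\subsection{A Bertini theorem with base points}

\begin{prop}\label{prop:bertini}
Let $B\subseteq\bP^2(\F_q)$ be $\rho$-independent, and let $d\geq200(\rho+1)$. Choose $F$ uniformly at random among the forms in $S_d$ that vanish on $B$. Then the probability that $F$ does not define a smooth curve is at most $|B|/q^2+O(1/q)$.
\end{prop}

\begin{proof}
Let $I_t\subseteq S_t$ be the space of forms vanishing on $B$. Put
$$
\sigma=\lfloor d/200\rfloor\geq\rho+1,\qquad D=d-\rho-1\geq d-\sigma\geq199\sigma.
$$
By Lemma~\ref{lem:hilbert}(b), for each closed point $P$ outside $B$ there is a form $G_P\in I_{\rho+1}$ that does not vanish at $P$. Note that $G_PS_D\subseteq I_d$.

The probability that $F$ is singular at a closed point $P$ is $q^{-c}$, where $c$ is the number of independent linear conditions that this imposes on $I_d$. The number $c$ may be computed over $\Fbar$. We write $s(P)$ for the least degree of a nonzero form over $\F_q$ vanishing at $P$.

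\textbf{Step 1.} \emph{Singular points in $B$.}

Let $P\in B$, and work in an affine chart containing $P$. The products of $E_P$ with the equations of lines through $P$ vanish on $B$, have degree $\rho+1\leq d$, and have arbitrary gradient at $P$. So a singularity at $P$ imposes two conditions on $I_d$. The total probability is at most $|B|/q^2$.

\textbf{Step 2.} \emph{Factors of degree at most $\sigma$.}

Let $\Gamma\in S_s$ be irreducible over $\F_q$, with $1\leq s\leq\sigma$. Choose a closed point $P$ outside $B$ at which $\Gamma$ vanishes. Then $\Gamma\nmid G_P$, so multiplication by $G_P$ embeds $S_D/\Gamma S_{D-s}$ into the image of $I_d$ in $S_d/\Gamma S_{d-s}$. By \eqref{eq:dim},
$$
\Pr(\Gamma\mid F)\leq q^{-s(D-s)}\leq q^{-198s^2}.
$$
There are at most $q^{3s^2}$ choices of $\Gamma$. Hence, with probability $1-O(1/q)$, the form $F$ is nonzero and has no nonconstant factor of degree at most $\sigma$ over $\F_q$. In Step 3 we only consider such forms.

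\textbf{Step 3.} \emph{Singular closed points $P$ outside $B$ with $s(P)\leq\sigma$.}

Let $P$ have degree $e$, put $s=s(P)$, and fix a nonzero $\Gamma\in S_s$ vanishing at $P$. By minimality, $\Gamma$ is irreducible over $\F_q$. In particular it is not a $p$-th power, so it has a nonzero partial derivative. By minimality again, this derivative does not vanish at $P$. Thus $\Gamma$ is not singular at any point of $P$.

Let $t\geq s$ be the least degree of a form over $\F_q$ that vanishes at $P$ and is not divisible by $\Gamma$. By Lemma~\ref{lem:hilbert}(d), the set $P$ is $(s+t-2)$-independent. Moreover, \eqref{eq:dim} gives
\begin{equation}\label{eq:e}
e\geq h_P(t-1)=\dim S_{t-1}-\dim S_{t-1-s}\geq s(t-s).
\end{equation}

\textbf{Case 3.1.} $t\leq90\sigma$.

Here $2(s+t-2)+1\leq182\sigma\leq D$. By Lemma~\ref{lem:hilbert}(e), a singularity at $P$ imposes $3e$ conditions on $G_PS_D$, and hence on $I_d$. There are at most $2q^{2e}$ closed points of degree $e$. So this case contributes at most $\sum_{e\geq1}2q^{-e}=O(1/q)$.

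\textbf{Case 3.2.} $t>90\sigma$.

By \eqref{eq:e}, we have $e\geq89s^2$. A curve of degree $s$ has at most $2sq^e$ points over $\F_{q^e}$. Hence the number of closed points of degree $e$ that fall under this case is at most
$$
\sum_{1\leq s\leq\sqrt{e/89}}q^{3s^2}\cdot2sq^e\leq2e\,q^{3e/2}.
$$
If $F$ is singular at $P$ and $\Gamma\nmid F$, then $2e\leq sd$ by B\'ezout's theorem, and \eqref{eq:e} yields $t\leq d/2+s$. It thus suffices to consider the points $P$ satisfying this last inequality. For these,
$$
s+t-2\leq d/2+2\sigma\leq D-s,
$$
so $P$ is $(D-s)$-independent.

Over $\Fbar$, the forms $G_Pg$ with $\deg g=D$ therefore take arbitrary values at the $e$ points of $P$. The forms $G_P\Gamma g$ with $\deg g=D-s$ vanish at these points, and their gradients there are arbitrary multiples of the nonzero gradients of $\Gamma$. So a singularity at $P$ imposes at least $2e$ conditions on $I_d$. This case contributes at most $\sum_{e\geq89}2e\,q^{-e/2}=O(1/q)$.

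\textbf{Step 4.} \emph{Singular closed points $P$ with $s(P)>\sigma$.}

Consider the linear map
$$
\Phi_F\colon S_{2d}\oplus S_{2d+1}^{\oplus 3}\to S_{3d},\qquad (g_0,g_1,g_2,g_3)\mapsto g_0F+g_1F_x+g_2F_y+g_3F_z.
$$
Its matrix has $\binom{3d+2}{2}\leq5d^2$ rows, and its entries are linear in $F\in I_d$.

We claim that $\Phi_F$ is surjective over $\Fbar$ for some $F\in I_d\otimes\Fbar$. A singularity at a single geometric point imposes three conditions on this space if the point is outside $B$, by Lemma~\ref{lem:hilbert}(b) and (e). It imposes two conditions if the point is in $B$. As $\bP^2$ has dimension $2$ and $B$ is finite, a general $F\in I_d\otimes\Fbar$ is smooth. For such an $F$, three general forms of degree $d$ in the ideal $(F,F_x,F_y,F_z)$ have no common zero. They form a regular sequence, so the ideal they generate contains all forms of degree at least $3d-2$. This proves the claim.

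By Lemma~\ref{lem:corank}, the mean of $\dim\operatorname{coker}\Phi_F$ is at most $5d^2/q$. Now suppose that $F$ is singular at a closed point $P$ with $s(P)>\sigma$. Every form in the image of $\Phi_F$ vanishes at $P$, so
$$
\dim\operatorname{coker}\Phi_F\geq h_P(3d)\geq h_P(\sigma)=\binom{\sigma+2}{2}\geq\frac{d^2}{80000}.
$$
By Markov's inequality, this happens with probability at most $400000/q$.

Adding the contributions of the four steps completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

Suppose first that $q$ is large. Let $B$ be the set from Theorem~\ref{thm:set}, let $\rho=\lfloor14000\sqrt q\rfloor$, and let $d\geq3\cdot10^6\sqrt q$. Then $d\geq200(\rho+1)$. Choose $F\in S_d$ uniformly at random among the forms vanishing on $B$. Since $|B|\leq81q$, Proposition~\ref{prop:bertini} shows that $F$ defines a smooth curve with probability $1-O(1/q)$. This curve is blocking because it contains $B$.

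To see that it is usually nontrivially blocking, fix an $\F_q$-line. As $B$ is $\rho$-independent, the line contains at most $\rho+1$ points of $B$. For large $q$, it thus has three $\F_q$-points outside $B$. Together with $B$, they form a $(\rho+3)$-independent set by Lemma~\ref{lem:hilbert}(a). Hence $F$ vanishes at all three with probability $q^{-3}$. Summing over the $q^2+q+1$ lines, we find that $F$ defines a smooth nontrivially blocking curve with probability $1-O(1/q)$. This proves the theorem for $q\geq q_0$, where $q_0$ is an absolute constant.

Finitely many fields remain. For fixed $q$ and any $B\subseteq\bP^2(\F_q)$, the proportion of forms in $S_d$ that define a smooth curve $C$ with $C(\F_q)=B$ tends to a positive limit as $d\to\infty$. This is a case of Poonen's Bertini theorem with Taylor conditions \cite[Theorem 1.2]{Poo04}. For $3\leq q<q_0$, we apply it to the three sides of a triangle with the vertices removed, which form a nontrivial blocking set. Enlarging $C_1$ then covers these fields too. \qed

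\begin{rem}\label{rem:sharp}
For large $q$, the proof shows that almost all curves of degree $d$ through one blocking set are smooth. In this form, the order $\sqrt q$ is best possible for every $q$. Indeed, if an irreducible curve of degree $d$ and a different curve of degree $d$ contain a common blocking set, then $d^2\geq q+1$ by B\'ezout's theorem.
\end{rem}

\section{Irreducible blocking curves below the square root}\label{sect:cube-root}

By Remark~\ref{rem:sharp}, the curves in Theorem~\ref{thm:cube-root} need a different construction. We first find a curve of small degree with about $q\log q$ rational points. We then make it blocking by applying a random map.

\subsection{Curves with many points}
Quadratic forms over $\F_p$ are a classical source of Artin--Schreier covers with many points; see van der Geer and van der Vlugt \cite{GV95}. We need an equation that has small degree in both variables. In odd characteristic, we obtain one by pulling back a parabola along a pair of additive polynomials.

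\begin{prop}\label{prop:many-points}
Let $U$ and $T$ be additive subgroups of $\F_q$ such that $1\in U$ and $uu'\in T$ for all $u,u'\in U$. Suppose that $T$ has index $d_2>1$, and let $d_1$ be a power of $p$ with $d_2\leq d_1\leq q/|U|$. Then there is a geometrically irreducible plane curve over $\F_q$ of degree at most $2d_1$ with at least $d_1d_2|U|$ rational points.
\end{prop}

\begin{proof}
Write $d_2=p^j$. We first find monic separable additive polynomials $A$ and $L$ of degree $d_2$, and a polynomial $Q$ of type $j$ and degree at most $2d_2$, all over $\F_q$, such that
\begin{equation}\label{eq:ALQ}
U\subseteq A(\F_q),\qquad L(\F_q)=T,\qquad Q(U')\subseteq T,
\end{equation}
where $U'=\{x\in\F_q\mid A(x)\in U\}$.

\textbf{Case 1.} $p$ is odd.

By Lemma~\ref{lem:image}, we can choose $A=L$ with image $T$. This image contains $U$ because $1\in U$. Then $Q=A^2$ has type $j$ and satisfies \eqref{eq:ALQ}.

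\textbf{Case 2.} $p=2$.

The group $V=\{v\in\F_q\mid v^2\in T\}$ contains $U$ and has index $d_2$. Choose $A=\sum_{i=0}^ja_ix^{2^i}$ with image $V$, as in Lemma~\ref{lem:image}, and put
$$
L(y)=\sum_{i=0}^ja_i^2y^{2^i},\qquad Q_0(x)=\sum_{0\leq i<i'\leq j}a_ia_{i'}x^{2^i+2^{i'}}.
$$
Since $L(y^2)=A(y)^2$, the image of $L$ is $T$. Expanding, we find
$$
Q_0(x+x')+Q_0(x)+Q_0(x')=A(x)A(x')+L(xx').
$$
The right side lies in $T$ when $x,x'\in U'$. Hence $Q_0$ induces an $\F_2$-linear map $U'\to\F_q/T$. This map is also induced by an $\F_2$-linear map $\F_q\to\F_q$, that is, by an additive polynomial $R$. The polynomials $L(cx^{2^i})$ with $c\in\F_q$ take values in $T$. By subtracting suitable ones from $R$, we may assume that $\deg R<d_2$. Then $Q=Q_0+R$ has type $j$ and satisfies \eqref{eq:ALQ}.

In both cases $|U'|=d_2|U|$, so $U'$ has index at least $d_1/d_2$ in $\F_q$. By Lemma~\ref{lem:image}, there is a monic separable additive polynomial $A'$ of degree $d_1/d_2$ whose image contains $U'$ and has index $d_1/d_2$. Consider the projective closure of the curve
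$$
L(y)=Q(A'(x)).
$$
It has degree at most $2d_1$, and it is geometrically irreducible by Lemma~\ref{lem:irreducible}. There are $d_1|U|$ elements $x\in\F_q$ with $A'(x)\in U'$. For each of them the right side lies in $T$, so there are $d_2$ solutions $y\in\F_q$.
\end{proof}

\subsection{From many points to a blocking set}
From now on, let $k$ be the least even integer with $k\geq2\log_2q+5$.

\begin{prop}\label{prop:transfer}
Let $q\geq4$. Let $X$ be a geometrically irreducible plane curve of degree $\delta$ over $\F_q$ with $|X(\F_q)|\geq9kq$, and suppose that $k\delta\leq q$. Then there is a geometrically irreducible nontrivially blocking curve over $\F_q$ of degree at most $k\delta$.
\end{prop}

\begin{proof}
Put $N=|X(\F_q)|$, and choose $f=(f_0,f_1,f_2)\in S_k^{\oplus3}$ uniformly at random. Fix a representative vector for each $P\in X(\F_q)$. Any $k$ points impose independent conditions on $S_k$, so the vectors $f(P)\in\F_q^3$ are uniform and $k$-wise independent.

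For an $\F_q$-line $\Lambda$, let $Y_\Lambda$ be the number of $P\in X(\F_q)$ such that $f(P)\neq0$ and $[f(P)]\in\Lambda$. Its mean is $\mu=N(q^2-1)/q^3\geq8k$. By Lemma~\ref{lem:tail},
$$
\Pr(|Y_\Lambda-\mu|\geq\mu)\leq8\left(\frac9{64}\right)^{k/2}\leq8\cdot2^{-k}\leq\frac1{4q^2}.
$$
There are at most $2q^2$ lines. Also, by Markov's inequality, the probability that $f$ vanishes at more than $N/2$ points of $X(\F_q)$ is at most $2/q^3$. We can therefore fix $f$ that is nonzero at $N/2$ or more of these points and satisfies
$$
0<Y_\Lambda<2\mu<N/2\qquad\text{for every $\F_q$-line }\Lambda.
$$

Let $C$ be the closure of the image of $X$ under the rational map $[f_0:f_1:f_2]$. It is geometrically irreducible and defined over $\F_q$. The upper bound on $Y_\Lambda$ shows that $C$ lies in no $\F_q$-line, so it is neither a point nor a line. The lower bound shows that $C$ is blocking. Pulling back a general line and applying B\'ezout's theorem, we get $\deg C\leq k\delta\leq q$. Thus $C$ meets each line in at most $q$ points, and it is nontrivially blocking.
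\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cube-root}]
Put $D=q^\theta$. Note that $\theta\geq1/4$ for every $\ell\geq2$. Since $k=O(\log q)$, it suffices to find a curve of degree $O(k^2pD)$. If $18k^2pD\geq\sqrt q$, then Theorem~\ref{thm:smooth} provides one. So we assume that $18k^2pD<\sqrt q$.

Write $q=r^\ell$ and $\F_q=\F_r(\alpha)$, and let $a=\lceil\ell/3\rceil$. Then $D=r^{(\ell-a)/2}$. Let $U$ be the $\F_r$-span of $1,\alpha,\dots,\alpha^{a-1}$, so that $|U|=r^a=q/D^2$. All products of two elements of $U$ lie in the span $T_0$ of $1,\alpha,\dots,\alpha^{2a-2}$. The index of $T_0$ is $r^{\ell-2a+1}$, which is at least $D$ because $3a\leq\ell+2$.

Let $d_2$ and $d_1$ be the least powers of $p$ with $d_2\geq D$ and $d_1\geq9kD$. Choose a subgroup $T\supseteq T_0$ of index $d_2$. We have
$$
1<d_2\leq d_1<9kpD<\sqrt q\leq D^2=q/|U|.
$$
Proposition~\ref{prop:many-points} now gives a geometrically irreducible curve of degree at most $2d_1$ with at least $d_1d_2|U|\geq9kq$ rational points. Since $2kd_1<18k^2pD<q$, Proposition~\ref{prop:transfer} yields a geometrically irreducible nontrivially blocking curve of degree less than $18k^2pD$.
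\end{proof}

\begin{rem}\label{rem:lower}
Proposition~\ref{prop:transfer} also shows what is needed to complete the answer to Question~\ref{quest:main} over prime fields. Suppose that every geometrically irreducible nontrivially blocking curve over $\F_p$ has degree greater than $p^{\beta}$, for some fixed $\beta\in(1/4,1/2]$. Then every geometrically irreducible plane curve over $\F_p$ of degree at most $p^\beta/k$ has $O(p\log p)$ rational points. At that degree, the Hasse--Weil bound only gives $p^{1/2+2\beta+o(1)}$. As far as we know, a saving of this kind is open even for Fermat curves.
\end{rem}

\end{document}
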